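\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed,a4wide}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\IND}{\mathbf{1}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\var}{\mathrm{Var}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Heavy-tailed covariance estimation with the exact gaussian confidence radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a centred random vector with covariance $\Sigma$, and let $G$ be the gaussian matrix that has the same covariance as $X\otimes X$. Assume only that the fourth powers of the normalized marginals of $X$ are uniformly integrable. We construct an estimator from $N$ observations whose error in the operator norm is, with probability $1-\delta$, at most the $(1-\delta)$-quantile of $\|G\|/\sqrt N$ plus a remainder of lower order. This holds as soon as $N$ is large compared with $\mathbf r(\Sigma)+\log(1/\delta)$, where $\mathbf r(\Sigma)$ is the effective rank.

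In particular, the strong-weak inequality of Mendelson and Zhivotovskiy holds with the gaussian constants. We also show that no estimator has a smaller radius, even for gaussian data.
\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_N$ be independent copies of a centred random vector $X\in\R^d$. We wish to estimate $\Sigma=\E(X\otimes X)$ in the operator norm $\|\ \|$, with confidence $1-\delta$. The empirical covariance does this well when $X$ is subgaussian \cite{KL}, but not when $X$ is heavy-tailed and $\delta$ is small. Following earlier work of Catoni and Giulini \cite{CG} and Minsker \cite{Mi}, Mendelson and Zhivotovskiy \cite{MZ} showed that other procedures come close to the subgaussian rate under a fourth moment assumption.

\begin{Definition}
The \emph{effective rank} of $\Sigma$ is $\mathbf r(\Sigma)=\Tr(\Sigma)/\|\Sigma\|$. The vector $X$ satisfies an \emph{$L_4-L_2$ norm equivalence} with constant $L$ if $\|\inr{X,v}\|_{L_4}\le L\|\inr{X,v}\|_{L_2}$ for every $v$.
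\end{Definition}

The bound in \cite{MZ} contains a factor $\sqrt{\log\mathbf r(\Sigma)}$. It was removed by Abdalla and Zhivotovskiy and by Oliveira and Rico; see also \cite{BM}.

\begin{Theorem}[\cite{AZ,OR}]\label{thm:known}
If $X$ satisfies an $L_4-L_2$ norm equivalence and $N\ge c(L)(\mathbf r(\Sigma)+\log(1/\delta))$, there is an estimator for which, with probability at least $1-\delta$,
$$
\|\tilde\Sigma_\delta-\Sigma\|\le c'(L)\|\Sigma\|\sqrt{\frac{\mathbf r(\Sigma)+\log(1/\delta)}{N}}.
$$
\end{Theorem}

This is the worst-case order of the error. It leaves open the question behind \cite{MZ}: can heavy-tailed data be used \emph{as efficiently as if the problem were gaussian}, distribution by distribution and at every confidence level?

\subsection{The gaussian benchmark}

\begin{Definition}
Let $G$ be the centred gaussian symmetric matrix with the same covariance as $X\otimes X$. The \emph{gaussian confidence radius} $q_\delta$ is the $(1-\delta)$-quantile of $\|G\|$. The \emph{weak variance} is $R_X^2=\sup_{u,v\in S^{d-1}}\var(\inr{X,u}\inr{X,v})$.
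\end{Definition}

If $X$ and $\delta$ are fixed and $N\to\infty$, then $q_\delta/\sqrt N$ is the radius given by the central limit theorem. By gaussian concentration,
\begin{equation}\label{eq:sw}
q_\delta\le \E\|G\|+R_X\sqrt{2\log(1/\delta)}.
\end{equation}
The right-hand side is the strong-weak benchmark of \cite{LM,MZ}, which is conjectured in \cite{MZ} to describe the optimal error in mean estimation problems.

There are three obstacles to reaching $q_\delta/\sqrt N$ itself.
\begin{itemize}
\item The matrix $\Sigma$ has about $d^2/2$ entries, so for $d\ll N\ll d^2$ there are fewer observations than parameters.
\item When $\delta$ is exponentially small, a normal approximation with an additive error in the probabilities (as in \cite{LEM}) says nothing.
\item The procedures in \cite{AZ,MZ,OR} estimate $\inr{\Sigma v,v}$ in each direction and then fit a matrix to these numbers. The triangle inequality used in that step already costs a factor of $2$.
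\end{itemize}

Sharp constants are known in related problems. For the mean of a heavy-tailed variable they are due to Catoni \cite{Ca} and to Lee and Valiant \cite{LV1}, who also treat the Euclidean norm in very high dimension \cite{LV2}. For the empirical covariance they are known when $X$ is gaussian \cite{BCSH,Han}, and at constant confidence when $X$ is isotropic and all its projections are well concentrated \cite{CT}. We are not aware of such a result for covariance estimation under moment assumptions on the marginals.

\subsection{The estimator and the main results}

\begin{Definition}\label{def:U}
Let $\omega:[0,\infty)\to[0,\infty)$ be nonincreasing, with $\omega(u)\to0$ as $u\to\infty$. We say that $X$ satisfies a \emph{uniform $L_4-L_2$ norm equivalence} with modulus $\omega$ if, whenever $\E\inr{X,v}^2\le1$ and $u\ge0$,
$$
\E\inr{X,v}^4\IND_{\{\inr{X,v}^2\ge u\}}\le\omega(u).
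$$
We write $K=\omega(0)$.
\end{Definition}

This is slightly stronger than an $L_4-L_2$ equivalence with $L=K^{1/4}$, but it requires no moment beyond the fourth. It follows from an $L_p-L_2$ equivalence for any $p>4$; see Appendix \ref{app}.

The estimator is the empirical covariance of a subsample. It has a single integer parameter $m$.

\begin{framed}
\noindent{\bf The estimator $\hat\Sigma_m$}
\begin{itemize}
\item Among the sets $J\subset\{1,\dots,N\}$ with $\#J^c\le m$, choose $\hat J$ that minimizes
$$
\max_{S\subset J,\ \#S\le m}\Big\|\sum_{i\in S}X_i\otimes X_i\Big\|.
$$
\item Return $\hat\Sigma_m=\frac1N\sum_{i\in\hat J}X_i\otimes X_i$.
\end{itemize}
\end{framed}

\begin{Theorem}\label{thm:main}
For every modulus $\omega$ and every $0<\eps<1$ there are constants $A=A(\eps,K)$ and $C=C(\eps,\omega)$ with the following property. Let $X$ satisfy a uniform $L_4-L_2$ norm equivalence with modulus $\omega$, and let
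$$
k\ge\mathbf r(\Sigma),\qquad N\ge Ck,\qquad m=\lceil 3Ak\rceil,\qquad e^{-k}\le\delta\le1/2.
$$
\begin{description}
\item{(1)} With probability at least $1-\delta$,
$$
\|\hat\Sigma_m-\Sigma\|\le\frac{q_\delta+\eps\|\Sigma\|\sqrt k}{\sqrt N}.
$$
\item{(2)} More generally, let $D_-,D_+\succeq0$ satisfy $\PP(-D_-\preceq G\preceq D_+)\ge1-\delta$. Then with probability at least $1-\delta$,
$$
-D_--\eps\|\Sigma\|\sqrt k\,I\ \preceq\ \sqrt N(\hat\Sigma_m-\Sigma)\ \preceq\ D_++\eps\|\Sigma\|\sqrt k\,I.
$$
\end{description}
Both assertions remain true if an adversary who sees the sample replaces up to $k$ of the observations.
\end{Theorem}

Take $k=\mathbf r(\Sigma)+\log(1/\delta)$. By \eqref{eq:sw},
\begin{equation}\label{eq:cor}
\|\hat\Sigma_m-\Sigma\|\le\frac{\E\|G\|}{\sqrt N}+R_X\sqrt{\frac{2\log(1/\delta)}N}+\eps\|\Sigma\|\sqrt{\frac{\mathbf r(\Sigma)+\log(1/\delta)}{N}}.
\end{equation}
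Thus the sample size has the same order as in Theorem \ref{thm:known}, and the whole error term of that theorem has become a remainder with an arbitrarily small constant. Part (1) is in general stronger than \eqref{eq:cor}; see Example \ref{ex:goe}. Part (2) says that every gaussian confidence region that is an interval in the semidefinite order remains valid, after a lower order enlargement.

\begin{Remark}
Suppose that $d\ge2$ and that $\Sigma$ has a bounded condition number. Then
$$
\E\|G\|_F^2\ge(\Tr\,\Sigma)^2-\|\Sigma\|_F^2\gtrsim d^2\|\Sigma\|^2.
$$
Hence $\E\|G\|^2\gtrsim d\|\Sigma\|^2$ and $R_X\gtrsim\|\Sigma\|$, so $q_\delta\gtrsim\|\Sigma\|\sqrt k$ for the above $k$. In that case (1) reads $\|\hat\Sigma_m-\Sigma\|\le(1+o(1))q_\delta/\sqrt N$ as $N/k\to\infty$.
\end{Remark}

\begin{Remark}
The procedure needs an upper bound on $\mathbf r(\Sigma)$, and an overestimate by a constant factor only changes $\eps$. Such a bound can be computed from a small part of the sample, as in \cite{AZ,MZ}. Given $k$, a single estimator serves all $\delta\ge e^{-k}$.
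\end{Remark}

The radius cannot be improved, even when the data are known to be gaussian and $\Sigma$ is known up to a factor $1\pm\eps$.

\begin{Theorem}\label{thm:lower}
For every $0<\eps<1$ there is $C=C(\eps)$ with the following property. Let $\Sigma_0$ be a positive definite $d\times d$ matrix, let $0<\delta\le1/2$, $k=d+\log(1/\delta)$ and $N\ge Ck$. Let $q_\delta$ be the gaussian confidence radius of $\mathcal N(0,\Sigma_0)$. For every estimator $\tilde\Sigma$ there is $(1-\eps)\Sigma_0\preceq\Sigma\preceq(1+\eps)\Sigma_0$ such that, for a sample from $\mathcal N(0,\Sigma)$, with probability greater than $\delta$,
$$
\|\tilde\Sigma-\Sigma\|\ge\frac{q_\delta-\eps\|\Sigma_0\|\sqrt k}{\sqrt N}.
$$
\end{Theorem}

The proof of Theorem \ref{thm:main} has two parts. We first show that after $O(k)$ observations are deleted, \emph{no} set of $O(k)$ remaining ones has a visible effect in any direction. A clipped quadratic process then nearly coincides with a genuine quadratic form, and the factor $2$ disappears. Next, we encode the extreme eigenvalues in one gaussian integral, and compare that integral with its counterpart for $G$ up to a \emph{multiplicative} error in the probabilities.

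Several ingredients come from earlier work. The selection of $\hat J$ is a form of the resilience criterion of \cite{SCV}, which was applied to heavy tails in \cite{DKP}. Norms of sparse sums were studied in \cite{ALPT,Bo,MP,Ti}, and the random sparsification in Section \ref{sec:sparse} is modelled on that of Tikhomirov \cite{Ti}. Gaussian smoothing of quadratic forms is the PAC-Bayesian device of \cite{CG,Zh}. Lemma \ref{lem:compare} is a variant of the Lindeberg and Slepian--Stein arguments in \cite{Ch,CCK}.

\vskip0.3cm
Finally, some notation. The Euclidean, Frobenius and nuclear norms are denoted by $|\ |$, $\|\ \|_F$ and $\|\ \|_{S_1}$. The letter $c$ stands for absolute constants. We write $o(1)$ for a quantity bounded by a function of $N/k$ that tends to zero; this function may depend only on $\omega$ and on the numerical parameters fixed beforehand. Standard facts on gaussian measures (concentration, isoperimetry, the Sudakov--Fernique inequality) can be found in \cite{LT}.

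\section{Proof of Theorem \ref{thm:main}}

Part (1) is the case $D_\pm=q_\delta I$ of part (2). It is enough to prove (2) with $4\eps$ in place of $\eps$. Assume that $\|\Sigma\|=1$, so that $\Tr\,\Sigma\le k$ and $k\ge1$. Set
$$
Y=\frac{X}{(Nk)^{1/4}},\qquad\Gamma=\frac G{\sqrt k},\qquad T=\{x:\inr{\Sigma x,x}\le4\},
$$
and define $Y_i$ from the uncorrupted $X_i$ in the same way. For $J\subset\{1,\dots,N\}$ and $b\ge1$ put
$$
H_J=\sum_{i\in J}Y_i\otimes Y_i-N\,\E(Y\otimes Y),\qquad\Delta(J,b)=\max_{S\subset J,\ \#S\le b}\Big\|\sum_{i\in S}Y_i\otimes Y_i\Big\|.
$$
Thus $H_J$ is $\sqrt{N/k}$ times the error of the estimator based on $J$.

\begin{Lemma}\label{lem:tails}
One has $N\E\inr{Y,x}^4\le16K/k$ for $x\in T$, and $N\E|Y|^4\le Kk$. For every fixed $s>0$,
\begin{align}
\sup_{x\in T}N\E\inr{Y,x}^4\IND_{\{\inr{Y,x}^2\ge s/k\}}&=o(1)/k,\label{eq:a}\\
N\E|Y|^4\IND_{\{|Y|^2>s\}}&=o(1)k,\label{eq:b}\\
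N\,\PP\Big(\sum_{i\ge2}\inr{Y_i,Y_1}^4>s^2/k\Big)&=o(1)k.\label{eq:c}
\end{align}
\end{Lemma}

\begin{proof}
The first claim and \eqref{eq:a} are Definition \ref{def:U}, since $s/k$ corresponds to the level $s\sqrt{N/k}$ for $\inr{X,x}^2$.

Suppose that $\xi\ge0$ is dominated by a convex combination of variables $\inr{X_i,v}^4$ with $\E\inr{X,v}^2\le1$. By convexity,
$$
\E\xi\le K\qquad\text{and}\qquad\E\xi\IND_{\{\xi>2u^2\}}\le2\E(\xi-u^2)_+\le2\omega(u).
$$
By Jensen's inequality in the eigenbasis of $\Sigma$, this applies to $\xi_1=|X_1|^4/k^2$. As $|Y_1|^4=\xi_1k/N$, the second claim and \eqref{eq:b} follow.

Conditionally on $X_1$, it also applies to $\xi_2=N^{-1}\sum_{i\ge2}\inr{X_i,X_1/|X_1|}^4$. The event in \eqref{eq:c} is $\{\xi_1\xi_2>u\}$ for $u=s^2N/k$. Its probability is at most
$$
u^{-1}\E\,\xi_1\xi_2\big(\IND_{\{\xi_1>\sqrt u\}}+\IND_{\{\xi_2>\sqrt u\}}\big)=o(1)/u.\qedhere
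$$
\end{proof}

The central estimate is the following one. It is proved in Section \ref{sec:sparse}.

\begin{Lemma}\label{lem:sparse}
Fix $M\ge1$ and $0<\eta<1$. With probability $1-o(1)$ there is a set $J$ with $\#J^c\le k$ and $\Delta(J,Mk)\le\eta$.
\end{Lemma}

We also need a comparison principle with a multiplicative error. Let $\pi$ be a nonzero finite measure on a set $\mathcal T$, and let $a\in\R$. For a bounded function $z$ on $\mathcal T$ put
$$
Z(z)=\int e^{z}\,d\pi,\qquad\Psi(z)=\frac{Z(z)}{Z(z)+e^a}.
$$

\begin{Lemma}\label{lem:compare}
Let $f_1,\dots,f_N$ be i.i.d.\ centred random functions on $\mathcal T$ with $\|f_i\|_\infty\le b\le1$ and covariance kernel $C_f$. Let $g$ be a centred gaussian vector in a finite dimensional space of bounded functions, with covariance kernel $C_g$. Then
$$
\E\Psi\Big(\sum_{i=1}^Nf_i\Big)\le\exp\big(c\,b\|NC_f\|_\infty+c\|NC_f-C_g\|_\infty\big)\,\E\Psi(g).
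$$
\end{Lemma}

\begin{proof}
Let $\mu_z$ be the probability measure proportional to $e^z\pi$, and let $p=\Psi(z)$. Differentiation gives $D^2\Psi(z)[f,f]=Q_z(f\otimes f)$, where for a kernel $B$,
$$
Q_z(B)=p(1-p)\int B(x,x)\,d\mu_z-2p^2(1-p)\iint B(x,x')\,d\mu_z\,d\mu_z.
$$
In particular $|Q_z(B)|\le3\Psi(z)\|B\|_\infty$. If $\|z'-z\|_\infty\le b$, then each of $p$, $1-p$ and $d\mu_z/d\pi$ changes by a factor in $[e^{-2b},e^{2b}]$. Hence, for a positive semidefinite $B$,
\begin{equation}\label{eq:Q}
|Q_{z'}(B)-Q_z(B)|\le c\,b\,\Psi(z)\int B(x,x)\,d\mu_z.
\end{equation}

Take $g$ independent of the $f_i$. Set $z_u=\sqrt u\sum_if_i+\sqrt{1-u}\,g$ and $\psi(u)=\E\Psi(z_u)$. By gaussian integration by parts,
$$
2\psi'(u)=u^{-1/2}\sum_i\E D\Psi(z_u)[f_i]-\E Q_{z_u}(C_g).
$$
The function $z^i=z_u-\sqrt uf_i$ is independent of $f_i$, so $\E D\Psi(z^i)[f_i]=0$. Therefore
$$
u^{-1/2}\E D\Psi(z_u)[f_i]=\int_0^1\E Q_{z^i+t\sqrt uf_i}(f_i\otimes f_i)\,dt.
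$$
We use \eqref{eq:Q} to replace the subscript by $z^i$, average over $f_i$, and use \eqref{eq:Q} again to return to $z_u$. The last integral thus differs from $\E Q_{z_u}(C_f)$ by at most $cb\|C_f\|_\infty\psi(u)$. Consequently
$$
|\psi'|\le c\big(b\|NC_f\|_\infty+\|NC_f-C_g\|_\infty\big)\psi,
$$
and the claim follows by integration.
\end{proof}

The proof of the theorem has four stages. It uses parameters $A\ge4$, $\nu\ge1$ and $\kappa,s\in(0,\eps)$, which are chosen in this order; $N/k$ is taken large last. We write
$$
n=\nu k,\qquad\lambda=\kappa/k,\qquad M=\max\{3A+1,\,5/\kappa\}.
$$

\subsubsection*{Stage 1. Reduction to a good subsample}

Call $J$ \emph{good} if $\#J^c\le m$ and $\Delta(J,Mk)\le s$. Note that $|Y_i|^2\le s$ for every $i$ in a good set.

Let $\mathcal A$ be the set of samples for which Lemma \ref{lem:sparse} holds with $\eta=s/2$, so that $\PP(\mathcal A)\ge1/2$. Talagrand's inequality \cite[Theorem 3.1.1]{Ta} states that with probability at least $1-2^{-\ell}\PP(\mathcal A)^{-2}$ there are $y,y'\in\mathcal A$ such that $Y_i\in\{y_i,y_i'\}$ for all but at most $\ell$ indices. Take $\ell=\lceil2Ak\rceil$.

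Keep the indices on which the sample agrees with a retained point of $y$ or of $y'$, and drop those that the adversary has changed. At most $\ell+3k\le m$ indices are lost. Hence, with probability at least $1-4e^{-Ak}$, there is a good set $J$ that contains no corrupted index.

This $J$ is a candidate in the definition of $\hat J$. The sets $\hat J\setminus J$ and $J\setminus\hat J$ have at most $m\le Mk$ elements each. By the minimality of $\hat J$, the observed points in either set contribute a positive semidefinite matrix of norm at most $s$. Therefore
\begin{equation}\label{eq:reduce}
\big\|\sqrt{N/k}\,(\hat\Sigma_m-\Sigma)-H_J\big\|\le s\le\eps.
\end{equation}
From now on only the uncorrupted sample is involved.

\subsubsection*{Stage 2. The gaussian side}

Replace $D_\pm$ by $D_\pm/\sqrt k+\eps I$. Since $R_X^2\le K$ and $\delta\le1/2$, the gaussian isoperimetric inequality gives
\begin{equation}\label{eq:iso}
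\PP(-D_-\preceq\Gamma\preceq D_+)\ge1-\delta e^{-\beta k},\qquad\beta=\eps^2/(2K).
\end{equation}
Put $F_\pm=D_\pm+\eps I$ and let $\pi_\pm=\mathcal N(0,(nF_\pm)^{-1})$. For a function $U$ on $T$ define
$$
\mathcal Z(U)=\int_Te^{nU(x)/2}\,d\pi_+(x)+\int_Te^{-nU(x)/2}\,d\pi_-(x).
$$
We identify $\Gamma$ with the function $x\mapsto\inr{\Gamma x,x}$, which is bounded on $T$.

For $|u|,|v|\le1$ one has $\|\inr{X,u}^2-\inr{X,v}^2\|_{L_2}\le2\sqrt K\,|\Sigma^{1/2}(u-v)|$. By the Sudakov--Fernique inequality, $\E\|G\|\le4\sqrt{Kk}$. Moreover $\E\|G\|_F^2\le\E|X|^4\le Kk^2$, and for every symmetric $W$,
$$
\var(\Tr(WG))\le K\|\Sigma^{1/2}W\Sigma^{1/2}\|_{S_1}^2\le K\min\{k\|W\|_F^2,\ k^2\|W\|^2\}.
$$
By gaussian concentration there is $C_1=C_1(A,K)$ such that, with probability at least $1-ce^{-Ak}$,
\begin{equation}\label{eq:gauss}
\|\Gamma\|\le C_1,\qquad\|\Gamma\|_F^2\le C_1k,\qquad|\Tr(F_\pm^{-1}\Gamma)|\le C_1k/\eps.
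\end{equation}

Suppose that \eqref{eq:gauss} and the event in \eqref{eq:iso} hold, and let $\gamma=\eps/(C_1+\eps)$. Then
$$
\pm\Gamma\preceq(1-\gamma)D_\pm+\gamma C_1I=(1-\gamma)F_\pm.
$$
So the matrices $B_\pm=\pm F_\pm^{-1/2}\Gamma F_\pm^{-1/2}$ have all eigenvalues at most $1-\gamma$. Since $-\log(1-t)\le t+t^2/\gamma$ for $t\le1-\gamma$,
\begin{equation}\label{eq:small}
\mathcal Z(\Gamma)\le\sum_\pm\det(I-B_\pm)^{-1/2}\le\sum_\pm\exp\Big(\frac{\Tr\,B_\pm}2+\frac{\|B_\pm\|_F^2}{2\gamma}\Big)\le e^{C_2k}.
\end{equation}
The constant $C_2=C_2(A,K,\eps)$ does not depend on $\nu$.

\subsubsection*{Stage 3. The empirical side}

Define the clipped process
$$
h(y,x)=\min\{\inr{y,x}^2,\lambda\}\IND_{\{|y|^2\le s\}},\qquad U(x)=\sum_{i=1}^N\big(h(Y_i,x)-\E h(Y,x)\big).
$$
By \eqref{eq:a} and \eqref{eq:b}, uniformly on $T$,
\begin{equation}\label{eq:bias}
N\E\big(\inr{Y,x}^2-h(Y,x)\big)=o(1),\qquad N\E\big(\inr{Y,x}^2-h(Y,x)\big)^2=o(1)/k.
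\end{equation}
Hence for every good $J$ and every $x\in T$,
\begin{equation}\label{eq:UH}
|U(x)-\inr{H_Jx,x}|\le\lambda m+P_J(x)+o(1),\qquad P_J(x)=\sum_{i\in J}(\inr{Y_i,x}^2-\lambda)_+.
\end{equation}

Take $\nu\ge2/\eps$. If $g\sim\pi_\pm$ then $\E\inr{\Sigma g,g}\le k/(n\eps)\le1/2$. Let $\E_\pm$ denote the expectation over $g\sim\pi_\pm$ conditioned on $\inr{\Sigma g,g}\le1$, which is a symmetric event of probability at least $1/2$. The matrices $W_\pm=\E_\pm(g\otimes g)$ are deterministic, and $W_\pm\preceq\frac2{n\eps}I$.

Apply Bernstein's inequality to $\frac{n\eps}2\inr{Y_i,W_\pm Y_i}\IND_{\{|Y_i|^2\le s\}}$ and to $|Y_i|^4\IND_{\{|Y_i|^2\le s\}}$. These variables lie in $[0,1]$, and for each family the second moments sum to at most $Kk$. A good set omits at most $m$ terms, and $N\E|Y|^2\IND_{\{|Y|^2>s\}}=o(1)k$ by \eqref{eq:b}. So there is $C_3=C_3(A,K)$ such that, with probability at least $1-ce^{-Ak}$, every good $J$ satisfies
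\begin{equation}\label{eq:bern}
|\Tr(H_JW_\pm)|\le\frac{C_3}{\nu\eps},\qquad\sum_{i\in J}|Y_i|^4\le C_3k.
\end{equation}

Assume \eqref{eq:bern}, and let $J$ be good and $|v|=1$. The set $J$ has fewer than $\lfloor Mk\rfloor$ indices with $\inr{Y_i,v}^2>\lambda/4$. Otherwise $\lfloor Mk\rfloor$ of them would contribute more than $\lfloor Mk\rfloor\lambda/4\ge1>s$. Using $(t-t')_+\le t^3/t'^2$ and the sixth gaussian moment,
\begin{align*}
\E_\pm P_J(v+g)&\le\sum_{i\in J}\big(2\inr{Y_i,v}^2-\lambda/2\big)_++\sum_{i\in J}\E_\pm\big(2\inr{Y_i,g}^2-\lambda/2\big)_+\\
&\le2s+c\sum_{i\in J}\frac{|Y_i|^6}{(n\eps)^3\lambda^2}\le2s+\frac{cC_3s}{\kappa^2}.
\end{align*}
Under $\E_\pm$ the point $v+g$ lies in $T$, and $\E_\pm\inr{H_J(v+g),v+g}=\inr{H_Jv,v}+\Tr(H_JW_\pm)$. Thus \eqref{eq:UH} gives
\begin{equation}\label{eq:smooth}
|\E_\pm U(v+g)-\inr{H_Jv,v}|\le\frac{C_3}{\nu\eps}+(3A+1)\kappa+2s+\frac{cC_3s}{\kappa^2}+o(1)\le\frac\eps2,
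\end{equation}
provided that $\nu$ is large, $\kappa$ is small, and then $s$ is small.

Let $\mathcal B$ be the event that \eqref{eq:bern} holds and that some good $J$ violates
$$
-D_--2\eps I\preceq H_J\preceq D_++2\eps I.
$$
On $\mathcal B$ there are a sign and a unit vector $v$ with $\pm\inr{H_Jv,v}\ge\inr{F_\pm v,v}+\eps$. The change of variables $x=v+g$ in the corresponding integral yields
$$
\mathcal Z(U)\ge\frac12\,\E_\pm\exp\Big(\pm\frac n2U(v+g)-\frac n2\inr{F_\pm v,v}-n\inr{F_\pm v,g}\Big).
$$
By Jensen's inequality, the symmetry of $g$ and \eqref{eq:smooth},
\begin{equation}\label{eq:large}
\mathcal Z(U)\ge\tfrac12e^{\eps n/4}\qquad\text{on }\mathcal B.
\end{equation}

\subsubsection*{Stage 4. Comparing the two sides}

Apply Lemma \ref{lem:compare} on $\mathcal T=T\times\{+,-\}$ with the measures $\pi_\pm$, the threshold $a=\eps n/8$, and
$$
f_i(x,\pm)=\pm\frac n2\big(h(Y_i,x)-\E h(Y,x)\big),\qquad g(x,\pm)=\pm\frac n2\inr{\Gamma x,x}.
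$$
Here $b=\nu\kappa/2$ and $\|NC_f\|_\infty\le4K\nu^2k$. The covariance of $\Gamma$ is $N$ times that of $Y\otimes Y$. So \eqref{eq:bias} and the Cauchy--Schwarz inequality give $\|NC_f-C_g\|_\infty=o(1)k$. The exponent in Lemma \ref{lem:compare} is therefore at most $(cK\nu^3\kappa+o(1))k$. This is at most $k/A$, and $b\le1$, once $\kappa$ is small in terms of $\nu$.

Let $\nu$ be so large that $\eps\nu/8\ge C_2+A+1$. By \eqref{eq:large}, on $\mathcal B$,
$$
\Psi\Big(\sum_if_i\Big)\ge(1+e^{-Ak})^{-1}\ge e^{-k/A}.
$$
By \eqref{eq:iso}, \eqref{eq:gauss} and \eqref{eq:small}, $\E\Psi(g)\le\delta e^{-\beta k}+ce^{-Ak}$. This bounds $\PP(\mathcal B)$.

Add the exceptional events of Stage 1 and of \eqref{eq:bern}, and recall \eqref{eq:reduce}. Assertion (2), with $4\eps$ in place of $\eps$, then fails with probability at most
$$
e^{2k/A}\big(\delta e^{-\beta k}+ce^{-Ak}\big)\le\delta\,e^{2k/A}\big(e^{-\beta k}+ce^{-(A-1)k}\big).
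$$
If $A$ is large in terms of $\beta$, this is at most $\delta$ for every $k\ge1$. \qed

\section{Proof of Lemma \ref{lem:sparse}}\label{sec:sparse}

Let $\rho\le\eta/8$ be a small constant, depending only on $M$ and $\eta$, and set
$$
J=\Big\{j:\ |Y_j|^2\le\rho\ \text{ and }\ \sum_{i\ne j}\inr{Y_i,Y_j}^4\le\rho^2/k\Big\}.
$$
By \eqref{eq:b}, \eqref{eq:c} and Markov's inequality, $\#J^c\le k$ with probability $1-o(1)$. We show that if $\Delta(J,Mk)>\eta$, then a few sample points span a direction in which many other points are large. We then show that this is unlikely.

\subsubsection*{A minimal bad set}

Let $\phi(t)=\frac\eta2\big(1+(t/(Mk))^{1/4}\big)$, and suppose that $\Delta(J,Mk)>\eta$. Let $S\subset J$ be a smallest set for which
$$
\Theta:=\Big\|\sum_{i\in S}Y_i\otimes Y_i\Big\|>\phi(\#S).
$$
Put $\ell=\#S$ and $\mu=\ell/(Mk)$. Then $\ell\ge1$, $\mu\le1$ and $\eta/2<\Theta\le\eta+\rho\le2\eta$.

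Let $v$ be a top unit eigenvector of this sum, and let $b_i=\inr{Y_i,v}$. Then $\sum_{i\in S}b_i^2=\Theta$ and $v=\Theta^{-1}\sum_{j\in S}b_jY_j$. By minimality, $\Theta-b_i^2\le\phi(\ell-1)$. Since $\phi$ is concave, every $i\in S$ satisfies
$$
b_i^2\ge\phi'(\ell)=\frac{\eta\mu^{1/4}}{8\ell}=:\alpha.
$$
Also, for $j\in S$, the definitions of $\Theta$ and $J$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:row}
\sum_{i\in S\setminus\{j\}}\inr{Y_i,Y_j}^2\le\min\big\{\Theta|Y_j|^2,\ \rho\sqrt{M\mu}\big\}\le|Y_j|\sqrt{\Theta\rho}\,(M\mu)^{1/4}.
\end{equation}

\subsubsection*{Sparsification}

Keep the sample fixed. Let $(\xi_j)_{j\in S}$ be independent $\{0,1\}$-valued variables with $\E\xi_j=|Y_j|\in(0,\sqrt\rho]$. Define $S'=\{j:\xi_j=1\}$ and
$$
v'=\frac1\Theta\sum_{j\in S}\xi_jb_j\frac{Y_j}{|Y_j|},\qquad w_i=\frac1\Theta\sum_{j\in S\setminus\{i\}}\xi_jb_j\frac{\inr{Y_i,Y_j}}{|Y_j|}.
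$$
For $i\in S\setminus S'$ one has $w_i=\inr{Y_i,v'}$. Moreover $\E v'=v$ and $\E w_i=b_i(1-|Y_i|^2/\Theta)$, so $|\E w_i|\ge\frac34\sqrt\alpha$. By \eqref{eq:row},
$$
\sum_{i\in S}\var(w_i)\le\sqrt{\rho/\Theta}\,(M\mu)^{1/4}\le c\sqrt\rho\,M^{1/4}\eta^{-3/2}\,\ell\alpha.
$$
Furthermore, $\E|v'-v|^2\le2\sqrt\rho/\eta$ and $\E\#S'\le\sqrt\rho\,\ell$, and
$$
\E\sum_{j\in S'}\log\frac1{\mu|Y_j|^4}\le\ell\sqrt\rho\,\big(\log(1/\mu)+2\log(1/\rho)\big).
$$
If $\rho$ is small enough, Markov's inequality provides a realization in which $|v'|\le3/2$, at most $\ell/10$ indices have $|w_i-\E w_i|>\sqrt\alpha/4$, and
\begin{equation}\label{eq:seed}
\#S'\le\frac\ell{100},\qquad\prod_{j\in S'}\big(\mu|Y_j|^4\big)\ge(\mu/e)^{\ell/20}.
\end{equation}
In particular, at least $3\ell/4$ indices of $S\setminus S'$ satisfy $|\inr{Y_i,v'}|\ge\sqrt\alpha/2$.

Consider the ball of radius $3/2$ in the span of $(Y_j)_{j\in S'}$. Let $\mathcal V(S',\ell)$ be a $(\mu^{1/8}/32)$-net of that ball, depending only on these vectors and on $\ell$, with at most $(100\mu^{-1/8})^{\ell/100}$ points. If $v''$ is the point of the net nearest to $v'$, then
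$$
\sum_{i\in S}\inr{Y_i,v'-v''}^2\le\frac{2\eta\mu^{1/4}}{32^2}=\frac\ell4\cdot\frac\alpha{16}.
$$
Thus there are $\ell\le Mk$, a set $S'$ satisfying \eqref{eq:seed}, and $v''\in\mathcal V(S',\ell)$ such that
\begin{equation}\label{eq:hits}
\#\{i\notin S':\inr{Y_i,v''}^2\ge\alpha/16\}\ge\ell/2.
\end{equation}

\subsubsection*{The union bound}

Fix $\ell$ and $S'$, and condition on $(Y_j)_{j\in S'}$. Every point $v''$ of the net lies in $T$, and $\alpha/16\ge\eta/(128Mk)$. By \eqref{eq:a}, the probability $p=\PP(\inr{Y,v''}^2\ge\alpha/16)$ satisfies
$$
\frac{2eNp}\ell\le\frac{o(1)}{k\ell\alpha^2}\le\theta\sqrt\mu,\qquad\text{where }\theta=o(1)\text{ does not depend on }\ell.
$$
By the binomial tail bound, \eqref{eq:hits} has conditional probability at most $(\theta\sqrt\mu)^{\ell/2}$.

The expected number of sets that satisfy \eqref{eq:seed} is at most
$$
(e/\mu)^{\ell/20}\,\E\sum_{S'}\prod_{j\in S'}\big(\mu|Y_j|^4\big)=(e/\mu)^{\ell/20}\big(1+\mu\E|Y|^4\big)^N\le(e/\mu)^{\ell/20}e^{K\ell}.
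$$
This count does not involve $N/k$, which is the reason for selecting $j$ with probability $|Y_j|$. Altogether,
$$
\PP\big(\Delta(J,Mk)>\eta\big)\le\sum_{1\le\ell\le Mk}\Big(ce^K\sqrt\theta\;\mu^{\frac14-\frac1{20}-\frac1{800}}\Big)^\ell\le\sum_{\ell\ge1}\big(ce^K\sqrt\theta\big)^\ell=o(1).\qquad\qed
$$

\section{Proof of Theorem \ref{thm:lower}}

Assume that $\|\Sigma_0\|=1$. Fix a small $\gamma>0$ and a large $A$, both depending only on $\eps$, and put $N_0=\lceil\gamma N\rceil$ and $N_1=N+N_0$. Call an event \emph{likely} if its probability is at least $1-ce^{-Ak}$.

Draw $\Sigma^{-1}$ from the Wishart law with $N_0$ degrees of freedom and scale $(N_0\Sigma_0)^{-1}$. Then draw the sample from $\mathcal N(0,\Sigma)$. Set
$$
\bar\Sigma=\frac1{N_1}\Big(N_0\Sigma_0+\sum_{i=1}^NX_i\otimes X_i\Big),\qquad P=\Sigma_0^{1/2}\big(\Sigma_0^{-1/2}\bar\Sigma\,\Sigma_0^{-1/2}\big)^{1/2},
$$
so that $PP^T=\bar\Sigma$. By conjugacy, $W=N_1P^T\Sigma^{-1}P$ is a standard Wishart matrix with $N_1$ degrees of freedom, independent of the sample, and
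\begin{equation}\label{eq:post}
\Sigma-\bar\Sigma=P\big((W/N_1)^{-1}-I\big)P^T.
\end{equation}
By the usual bounds on singular values of gaussian matrices, it is likely that $\Sigma_0^{-1/2}\Sigma\,\Sigma_0^{-1/2}$ and $\Sigma_0^{-1/2}P$ are both within $o(1)$ of $I$.

Bartlett's decomposition gives $W=(\sqrt{N_1}I+V)(\sqrt{N_1}I+V)^T$, where $V$ is lower triangular with independent entries. The entries below the diagonal are standard gaussian, and $(\sqrt{N_1}+V_{ii})^2$ has the law $\chi^2_{N_1-i+1}$.

The quantile coupling of \cite[Lemma 1]{KMT} constructs a $\chi^2_j$ variable and a standard gaussian $g$ with $|\chi_j^2-j-\sqrt{2j}\,g|\le c(1+g^2)$ whenever $|g|\le c'\sqrt j$, for an absolute constant $c'>0$. Applying it to each diagonal entry, we obtain independent standard gaussians $g_i$ for which it is likely that
$$
\|V\|\le c\sqrt{Ak}\qquad\text{and}\qquad\max_i|V_{ii}-g_i/\sqrt2|\le cAk/\sqrt N.
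$$
Let $G_0$ be $V+V^T$ with its diagonal replaced by $(\sqrt2g_i)_{i\le d}$. This is a GOE matrix, independent of the sample, and $G=\Sigma_0^{1/2}G_0\Sigma_0^{1/2}$ is the gaussian matrix associated with $\mathcal N(0,\Sigma_0)$. By \eqref{eq:post}, it is likely that
$$
\big\|\sqrt{N_1}(\Sigma-\bar\Sigma)+G\big\|=o(1)\sqrt k.
$$

The matrix $B=\sqrt{N_1}(\tilde\Sigma-\bar\Sigma)$ is independent of $G$. By Anderson's inequality \cite{An}, $\PP(\|G+B\|>t)\ge\PP(\|G\|>t)$ for every $t$. Take $t=q_\delta-\eps\sqrt k/2$, and let $\bar F$ be the standard normal tail. Since $R_X=\sqrt2$ here, the isoperimetric inequality and the log-concavity of $\bar F$ give
$$
\PP(\|G\|>t)\ge\bar F\big(\bar F^{-1}(\delta)-\eps/\sqrt8\big)\ge2\bar F(-\eps/\sqrt8)\,\delta.
$$
The factor $2\bar F(-\eps/\sqrt8)$ is larger than $1$, and $e^{-Ak}\le e^{-(A-1)}\delta$. So for large $A$, with probability greater than $\delta$, both
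$$
(1-\eps)\Sigma_0\preceq\Sigma\preceq(1+\eps)\Sigma_0\qquad\text{and}\qquad\sqrt{N_1}\|\tilde\Sigma-\Sigma\|\ge t-o(1)\sqrt k
$$
hold. As $q_\delta\le c\sqrt k$, replacing $N_1$ by $N$ costs at most $c\gamma\sqrt k$. Choosing $\gamma$ small and conditioning on $\Sigma$ completes the proof. \qed

\subsubsection*{Concluding remarks}

The strong-weak inequality is not the exact answer when its two terms are comparable.

\begin{Example}\label{ex:goe}
Let $X$ be isotropic and satisfy Definition \ref{def:U} with a fixed modulus. Suppose that its fourth moments agree with those of the standard gaussian vector; it need not have a fifth moment. Then $G$ is a GOE matrix. Let $\delta=e^{-td}$ for a fixed $t>0$, and let $d\to\infty$ and $N/d\to\infty$. By the large deviation principle of \cite{BDG} and Theorem \ref{thm:main}, the error is at most
$$
(x_t+o(1))\sqrt{d/N},\qquad\text{where}\qquad\frac12\int_2^{x_t}\sqrt{u^2-4}\,du=t.
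$$
By Theorem \ref{thm:lower} the number $x_t$ cannot be lowered. It is strictly smaller than the value $2+2\sqrt t$ given by \eqref{eq:cor}.
\end{Example}

Three matters are left open. Our estimator is defined by an exhaustive search, and even the rate of Theorem \ref{thm:known} may be out of reach in polynomial time \cite{CHKRT}. The lower bound is proved only for gaussian data, and with $d$ in place of $\mathbf r(\Sigma)$. Finally, we do not know whether, in the absence of corruption, some estimator attains $q_\delta$ under a plain $L_4-L_2$ norm equivalence.

\appendix
\section{Uniform vs.\ plain norm equivalence}\label{app}

An $L_p-L_2$ equivalence with constant $L$ and $p>4$ gives the modulus $\omega(u)=\min\{L^4,L^pu^{2-p/2}\}$. Any fixed distribution on $\R^d$ with a finite fourth moment has a modulus, by dominated convergence. A modulus is also preserved by linear maps.

There are dimension-free examples with only four moments. Let $X$ have i.i.d.\ centred coordinates with a fixed law that has a finite fourth moment. Split each coordinate into a bounded centred part and a centred part with small $L_4$ norm. Every normalized marginal is then the sum of a subgaussian variable and a variable that is small in $L_4$. This gives a modulus that does not depend on $d$.

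The last example shows that, with corruption allowed, Theorem \ref{thm:main} is false for every estimator under a plain norm equivalence.

\begin{Example}
Let $d=1$, $p=k/(4N)$ and $\delta=1/8$. Let $X$ be a random sign. Let $X'$ be symmetric, with $|X'|=p^{-1/4}$ with probability $p$ and $|X'|=1$ otherwise. Both variables have kurtosis at most $2$ and $q_\delta\le2$, and their variances differ by $\sqrt p-p$.

With probability at least $3/4$, an adversary turns a sample of $X'$ into a sample of $X$ by replacing at most $k$ points with their signs. An estimator that satisfies part (1) for both laws would therefore force
$$
\sqrt p-p\le\frac{4+3\eps\sqrt k}{\sqrt N}.
$$
This is false for $\eps=1/10$ once $k$ and $N/k$ are large.
\end{Example}

\end{document}
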